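\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\renewcommand\O{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\BB{\mathbb B}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\wt{\widetilde}
\newcommand\cb{c_{\mathrm{bad}}}
\newcommand\cn{c_{\mathrm{nr}}}
\newcommand\len{\operatorname{length}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\title{The G\"ottsche threshold of an arbitrary surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
G\"ottsche's universal polynomial is known to count the $\delta$-nodal curves in a general $\delta$-dimensional subsystem of $|L|$ when $L$ is $\delta$-very ample. We replace this hypothesis by the optimal one. For any smooth projective surface and any sufficiently ample $L$ we define an integer $\tau$ in terms of the curves of low degree, and prove that the polynomial is correct for all $\delta<\tau$.

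For all high multiples of any ample bundle, we prove that it is wrong for $\delta=\tau$. The proof combines Bogomolov instability with a computation of the amount that a double curve contributes to the polynomial.
\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a smooth connected complex projective surface with canonical class $K$, and let $L$ be a line bundle on $S$. Write $N_\delta(L)$ for the number of $\delta$-nodal curves, reducible ones included, in a general linear system $\PP^\delta\subset|L|$. G\"ottsche \cite{G} conjectured that for $L$ ample enough
\begin{equation}\label{formula}
N_\delta(L)=T_\delta(L),
\end{equation}
where $T_\delta$ is a universal polynomial in $L^2,\,L.K,\,K^2$ and $c_2(S)$. There are proofs by Tzeng \cite{Tz} and by Kool, Shende and Thomas \cite[Theorem 4.1]{KST}. The latter show that it is enough for $L$ to be $\delta$-very ample. As far as we know this is still the best condition for general $S$; see \cite{BD} for a recent account and further history.

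On rational surfaces Kleiman and Shende \cite{KS} do better. On $\PP^2$, for instance, they obtain the range $\delta\le2d-2$ predicted by G\"ottsche, which Block \cite{Bl} had shown to give the true threshold for $3\le\delta\le14$. Finding the range of validity of \eqref{formula} is posed as a problem in \cite{Kl,KS}. Here we locate its first failure on every surface.

Two examples show what can go wrong. Suppose that $S$ contains a $(-2)$-curve $D$ with $L.D=a$. Curves $D+C'$ occur in codimension $a+1$ but have $a+2$ nodes. One of them lies in a general $\PP^{a+1}$, and $T_{a+1}$ counts it once for each way of forgetting a node. So $T_{a+1}$ is too big. In the other direction, $T_3(\O_{\PP^2}(2))=-32$, although no conic has three nodes. Here the culprits are the four double lines in a general $\PP^3$ of conics, which count $-8$ each. We will see that these are the models for the general case.

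Let $\lambda$ be the minimum of $L.\Gamma$ over integral curves $\Gamma\subset S$. Call $L$ \emph{large} if
\begin{equation}\label{large}
L.\Gamma\ge1000\,(1+|K.\Gamma|)\ \text{ for all integral }\Gamma,\qquad\text{and}\qquad L^2\ge1000\,\lambda.
\end{equation}
High multiples of an ample bundle are large. So is $1000H+P$ for any nef $P$, if $H$ is effective and $H\pm K$ are ample. We have not tried to optimise the constant.

A nonzero effective divisor $D$ is \emph{small} if $L.D\le3\lambda$. A reduced curve $D$ is \emph{regular} if it is nodal and the pullback of $K$ to its normalisation has no nonzero sections. An \emph{irregular family} is an irreducible component $\cF$ of an equigeneric locus of reduced curves in the Hilbert scheme of $S$, whose general member is not regular. Put
\begin{equation}\label{tau}
\begin{aligned}
\sigma&=\min\big\{L.D-\tfrac12(D^2+K.D)-\dim\cF\big\},\\
\nu&=\min\big\{2L.\Gamma-\tfrac12(5\Gamma^2+K.\Gamma)\big\},\qquad\qquad \tau=\min(\sigma,\nu).
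\end{aligned}
\end{equation}
The first minimum is over irregular families $\cF$ of small curves $D$, and is $\infty$ if there are none. The second is over integral $\Gamma$ with $2\Gamma$ small.

Our main result, Theorem \ref{main}, says that \emph{for large $L$ the formula \eqref{formula} holds for all $\delta<\tau$, and for $L=dH$ with $H$ ample and $d\gg0$ it fails for $\delta=\tau$.} Outside two borderline cases, the failure is proved for every large $L$. On the blow up of any surface, for example, there are $L$ which are not $(a+1)$-very ample but for which \eqref{formula} holds up to $\delta=2a+2$, and fails at the next step.

The method is to write $T_\delta$ as a sum of local contributions. Reduced curves contribute positively, which already gives a result for completely arbitrary $L$ (Theorem \ref{any}). A double curve $2\Gamma+C'$ contributes negatively, by roughly a power of $2$ times $9^{\Gamma.C'}$. In Section \ref{border} we show that nothing else grows fast enough to cancel this.

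\subsection*{Sources}
We take the existence of $T_\delta$ from \cite{KST,Tz}. The integral that we localise is G\"ottsche's \cite[\S5]{G}, which was inspired by \cite{HP}. The expectation that nonreduced curves govern the threshold is also his. Our use of conductor and equisingular ideals follows \cite{DH,KST,KS}; see also \cite{DS}. Local multiplicities are related to Severi strata in \cite{Sh}, and node polynomials for families satisfying dimension conditions are studied in \cite{KP,La}. Lemma \ref{reider} is the standard argument of \cite{Re,BS}, which was applied to families of singular curves in \cite{CS,Ke}.

\subsection*{Notation}
We write line bundles on $S$ additively. The \emph{cogenus} $\delta(C)$ of a reduced curve is the length of $\O_{\wt C}/\O_C$, where $\wt C$ is the normalisation. It is also the colength of the conductor ideal, which we regard as an ideal of $\O_S$. The number of conditions that a subscheme $Y$ imposes on $L$ is the rank of $H^0(L)\to H^0(L|_Y)$; they are independent if this map is onto. The tautological bundle on the Hilbert scheme $S^{[n]}$ is $L^{[n]}$, and $[z^k]$ takes the coefficient of $z^k$.

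\section{Local contributions}\label{local}
We use three classical facts about deformations of a reduced curve $C$ in a smooth surface \cite{DH,GLS,T}.
\begin{itemize}
\item[(D1)] Cogenus is upper semicontinuous. In a versal deformation of the singularities of $C$, the locus $\Sigma_k$ of cogenus $\ge k$ is the closure of the $k$-nodal locus. It has pure codimension $k$ for $k\le\delta(C)$.
\item[(D2)] The tangent cone of an equigeneric family lies in the conductor ideal $A$. That of an equisingular family lies in the equisingular ideal, which is strictly smaller than $A$ at any singularity other than a node.
\item[(D3)] Equigeneric deformations come from deformations of the normalisation map. So if $C=C_1+C_2$, nearby curves of the same cogenus decompose into equigeneric deformations of $C_1$ and $C_2$.
\end{itemize}

Let $W_k\subset S^{[3k]}$ be the closure of the locus of unions of $k$ distinct double points $\operatorname{Spec}\O/\mathfrak m_p^2$. It has dimension $2k$. For \emph{every} $L$,
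\begin{equation}\label{integral}
T_k(L)=\int_{W_k}c_{2k}\big(L^{[3k]}\big)=\int_{W_k\times\PP^k}c_{3k}\big(L^{[3k]}\boxtimes\O(1)\big).
\end{equation}
Indeed, replace $L$ by $L+jH$ with $H$ ample. Both sides are polynomials in $j$, by Grothendieck--Riemann--Roch. For $j\gg0$ both count nodal curves, by \cite[Proposition 5.2]{G} and \cite{KST}.

Now take any family of curves $C_b$ over a smooth base $B$. We allow the surface to be open and to vary with $b$, provided the singular loci of the curves are proper over $B$. The equation of the family gives a section of a rank $3k$ bundle on the relative $W_k$, vanishing at the pairs $(Z,b)$ with $Z\subset C_b$. Let $B^{\ge k}$ be the closed set of $b$ for which $C_b$ is nonreduced or has cogenus $\ge k$.

\begin{prop}\label{contrib}
At any zero $(Z,b)$ of this section, $Z$ is supported in the singular locus of $C_b$, and $b\in B^{\ge k}$. If $\dim B=k$, the point $b$ is isolated in $B^{\ge k}$ and $C_b$ is reduced, then the localised Euler number over $b$ is the intersection multiplicity of $B$ with $\Sigma_k$. In particular it is positive.
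\end{prop}

\begin{proof}
Take finitely many disjoint coordinate balls in the surface. Let $E$ be the space of tuples of polynomials of some high degree, one on each ball. Adding these to the equation gives a family over $B\times E$. Since $E$ surjects onto $H^0(\O_Z)$ for all $Z$ of length $3k$, the new zero locus is an affine bundle over the relative $W_k$ of the balls. So it is reduced of the expected dimension. By Bertini, a general point of any component is a $k$-nodal curve together with its $k$ double points.

Centring the balls on the support of $Z$, we see that $(Z,C_b)$ is a limit of such pairs. With (D1) this gives the first assertion. For the second, centre them on the singular points of $C_b$. Near $(b,0)$ the new family is versal, and the zero locus maps properly and birationally to $\Sigma_k$. So the localised Euler class pushes forward to $[\Sigma_k]$. Now restrict to $B\times\{0\}$.
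\end{proof}

When $\dim B=k$, every compact open subset of $B^{\ge k}$ therefore has a \emph{contribution}, the localised Euler number over it. The total contribution of a compact region of $B$ is constant under deformations during which $B^{\ge k}$ avoids its boundary. As Euler classes are topological, this also makes sense for smoothly varying families over an oriented real $2k$-manifold.

Near a node the equation of $C_b$ has a single critical point, and the node persists exactly when the critical value vanishes. The derivative of this value is given by evaluating at the node. The contribution of a $k$-nodal curve is the local degree of the map $B\to\C^k$ formed by the critical values.

Consider the irreducible components of the loci of reduced curves of fixed cogenus in $|L|$. By (D1), one of cogenus $k$ has codimension $\le k$. Call a curve \emph{good} if it is nodal and its nodes impose independent conditions on $L$. Call a component good if it contains a good curve, and \emph{bad} otherwise. In a good component the general curve is good and the codimension is exactly $k$.

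Let $\cb$ be the least codimension of a bad component, let $\cn$ be the codimension of the nonreduced locus, and let $c=\min(\cb,\cn)$. If $\delta\le c$ then $|L|^{\ge\delta}$ has codimension $\ge\delta$. So the localised Euler class pushes forward to a cycle $\sum\mu(V)[V]$, summed over the components $V$ of $|L|^{\ge\delta}$ of codimension $\delta$. The integer $\mu(V)$ is the contribution of a general point of $V$ to any transverse slice, and \eqref{integral} gives
\begin{equation}\label{sum}
T_\delta(L)=\sum_V\mu(V)\deg V.
\end{equation}

\begin{thm}\label{any}
Let $L$ be any line bundle. Then $N_\delta(L)=T_\delta(L)$ for all $\delta\le\dim|L|$ with $\delta<c$. If $\cb<\cn$ then $N_c(L)<T_c(L)$.
\end{thm}

\begin{proof}
A good component has $\mu=1$, so adds its degree to both $N_\delta$ and $T_\delta$. For $\delta<c$ there are no other terms in \eqref{sum}. For $\delta=\cb<\cn$ there is at least one bad component $V$, and no nonreduced one. If its general member is not $\delta$-nodal, then $V$ adds nothing to $N_\delta$, while $\mu(V)\ge1$. If it is $\delta$-nodal, the nodes impose dependent conditions and so $\mu(V)\ge2$.
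\end{proof}

If $L$ is $\delta$-very ample then $\delta<c$, by \cite[Proposition 2.1]{KST}. It remains to compute $c$, and to understand the nonreduced terms of \eqref{sum}.

\section{Large linear systems}
From now on $L$ is large, and so ample. Set $\eta=\lambda/1000\ge1$ and $\|D\|=L.D/\lambda$. Thus $L.D=1000\eta\|D\|$, and $D$ is small when $1\le\|D\|\le3$.

\begin{lem}\label{est}
Let $D,D'$ be effective divisors, and $x=\|D\|$.
\begin{itemize}
\item[(a)] $|K.D|\le\eta x$, $\ D^2\le\eta x^2$ and $|D.D'|\le4\eta x\|D'\|$.
\item[(b)] $|\chi(\O_D)|\le3\eta x^2$, and $h^0(\O_D),\ h^0(\O_D(D))\le5\eta x^2$.
\item[(c)] If $0\le x\le12$ then $(L-D-K)-0.95L$ is nef. Hence $L-D$ has no higher cohomology.
\end{itemize}
\end{lem}

\begin{proof}
The first two bounds follow from \eqref{large} and the Hodge index theorem. For the third we may take $D,D'$ integral. Adjunction gives $D^2\ge-2\eta x$, so the projection of $D$ to $L^\perp$ has square $\ge-3\eta x^2$, and likewise for $D'$. Now use Cauchy--Schwarz on $L^\perp$.

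The bound on $\chi$ follows from (a). Write $D=\Gamma_1+\dots+\Gamma_r$ with $\Gamma_i$ integral and $r\le x$. Both $\O_D$ and $\O_D(D)$ are filtered by line bundles on the $\Gamma_i$ of degree at most $4\eta x\|\Gamma_i\|$, which gives (b). Finally $(D+K).\Gamma\le49\eta\|\Gamma\|$ in (c), and Kodaira vanishing applies.
\end{proof}

\begin{lem}\label{reider}
Let $L'=L-D_0$, with $D_0$ small or zero. Suppose a finite subscheme $Y$ imposes dependent conditions on $L'$, and at most $2200\eta$ of them. Then there is a small $D$ with
$$\len(Y\cap D)\ \ge\ L'.D-4\eta\|D\|\ \ge\ 984\eta\|D\|.$$
In particular $L'$ is very ample.
\end{lem}

\begin{proof}
Let $Z\subset Y$ be minimal among subschemes imposing dependent conditions. Its length is $\ell\le2201\eta$. Put $M=L'-K$. By minimality, a nonzero functional on $H^0(L'|_Z)$ killing $H^0(L')$ generates $\omega_Z$. By Serre duality it therefore defines a locally free extension of $I_Z(M)$ by $\O_S$.

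As $M^2\ge0.9L^2>4\ell$, Bogomolov's theorem \cite{Bo} gives a saturated line subbundle $M-D$ with $(M-2D).M>0$. It must map nontrivially to $I_Z(M)$, so we can take $D$ effective and containing $Z$. Computing $c_2$ gives $D.(M-D)\le\ell$. The Hodge index theorem gives $D^2<M.D/2$, so $M.D<2\ell$ and $x=\|D\|<5$. Then $\ell\ge(950x-x^2)\eta$ forces $x<3$. Finally $\ell\ge L'.D-K.D-D^2\ge L'.D-4\eta x$.
\end{proof}

We also need to count the conditions imposed by complete intersections. Let $L'$ be as above, and let $D,G$ be effective with no common component. Suppose $\|D\|\le9$ and that $L'-G$ is linearly equivalent to $0$ or $D$. By Lemma \ref{est}, the number of conditions that $D\cap G$ imposes on $L'$ is
\begin{equation}\label{ci}
\chi(L'|_D)-h^0\big(\O_D(L'-G)\big)\ \ge\ L'.D-8\eta\|D\|^2.
\end{equation}

\begin{prop}\label{structure}
Let $C$ be a general member of a component $V$ of an equigeneric locus in $|L|$, of codimension $\le2100\eta$. Then $C=C_0+C'$, where $C_0$ is small or zero, $C'$ is nodal and transverse to $C_0$, and the nodes of $C'$ impose independent conditions on $L-C_0$.

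Any reduced curve of this form is good if and only if $C_0$ is regular or zero.
\end{prop}

\begin{proof}
By (D2), the conductor $A$ of $C$ imposes at most $2100\eta$ conditions on $L$. Let $C_0$ be the sum of the small components of $C$. For any subcurve $D\subset C$, the conductor subscheme contains $D\cap(C-D)$. So by \eqref{ci} no subcurve has $3<\|D\|\le6$. Adding the small components one at a time, we find that $C_0$ is small or zero.

Let $C'=C-C_0$ and $L'=L-C_0$. Let $A'$ be the conductor of $C'$, defining the subscheme $Z'$. Twisted by $K$, sections of $A(L)$ are the $2$-forms with poles on $C$ whose residues are regular on $\wt C$. Taking the residue along $C_0$ gives
\begin{equation}\label{res}
0\to A'(L')\to A(L)\to\omega_{\wt C_0}(-K)\to0.
\end{equation}
A section of $L'$ lies in $A'$ exactly when its product with the equation of $C_0$ lies in $A$. So $Z'$ imposes at most $2100\eta$ conditions on $L'$.

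We claim that any $Y\supset Z'$ of length at most $\len Z'+1$ imposes independent conditions on $L'$. For $D$ with no component in common with $C'$, set
$$e(D)=C'.D-\len(Z'\cap D).$$
We first show that $e(3D)\le9e(D)$. Let $O$ be a local ring of $C'$, with normalisation $\wt O$, and let $\phi$ be an equation of $D$. By Gorenstein duality $O/A'$ is dual to $\wt O/O$, so the cokernels of $\phi$ on these two modules have the same length. Also $O/\phi$ and $\wt O/\phi$ have the same length. So the local term of $e(D)$ is the length of $(O+\phi\wt O)/\phi\wt O$. This is the colength of the ideal $I_\phi\subset\O_S$ of functions divisible by $\phi$ in $\wt O$.

Now $I_\phi^3\subset I_{\phi^3}$, and cubing an ideal in two variables multiplies its colength by at most $9$. (Pass to the initial monomial ideal, and cube its generators.) Thus $e(3D)\le9e(D)$.

If the claim fails, Lemma \ref{reider} gives a small $D$ with $e(D)\le5\eta x$, where $x=\|D\|$. It shares no component with $C'$, which has no small ones. Then $Z'\cap3D$ has colength at most $45\eta x$ in $C'\cap3D$. By \eqref{ci} it imposes at least
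$$(2964-72x-45)\,\eta x>2100\eta$$
conditions on $L'$. This contradiction proves the claim. Equivalently, $H^1(A'(L'))=0$ and $A'(L')$ is globally generated.

Let $V'$ be the germ at $C'$ of the equigeneric locus in $|L'|$. It has codimension at most $\delta(C')$, so by (D2) and the claim its tangent cone is all of $H^0(A'(L'))$, modulo the equation of $C'$. Since $C$ is general, $C_0+V'$ lies in $V$, and both $V'$ and $C_0+V'$ are equisingular families. Global generation and (D2) now show that $C'$ is nodal. Hence $V'$ is smooth.

Global generation also lets us move any node of $C'$ in any direction within $V'$, and move $C'$ off any given smooth point to first order. So a node of $C'$ on $C_0$, a singular point of $C_0$ on $C'$, or a tangency between them, could be removed. Each of these would contradict equisingularity.

For any curve of the stated form, $A'(L')$ has no higher cohomology. So \eqref{res} and Serre duality give $H^1(A(L))\cong H^0(\wt C_0,K)^*$. As $H^1(L)=0$, the last assertion follows.
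\end{proof}

For an irregular family $\cF$ of small curves, let $V_\cF\subset|L|$ be the closure of $\{D+C':D\in\cF,\ C'\in|L-D|\}$. By Lemma \ref{est} it is irreducible of codimension $\chi(L|_D)-\dim\cF$, which is the expression defining $\sigma$.

\begin{prop}\label{codim}
We have $c=\tau$. Moreover:
\begin{itemize}
\item[(a)] $\cb=\tau$ if and only if $\sigma\le\nu$. The bad components of codimension $\tau$ then have as their closures the $V_\cF$ of codimension $\tau$.
\item[(b)] $\cn=\tau$ if and only if $\nu\le\sigma$. The general member of a nonreduced component of codimension $\tau$ is then $2\Gamma+C'$, where $\Gamma$ and $C'$ are smooth and transverse, $\Gamma$ is connected, $2\Gamma$ is small and $H^1(\O_\Gamma(\Gamma))=0$.
\end{itemize}
\end{prop}

\begin{proof}
For a general $D+C'\in V_\cF$, the curve $C'$ is smooth and transverse to $D$, because $L-D$ is very ample. By (D3) and Proposition \ref{structure}, $V_\cF$ is the closure of a bad component.

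Conversely, let $C_0+C'$ be general in a bad component $V$ of codimension $\le2100\eta$. Then $C_0\ne0$. Let $\cF$ be a component of the equigeneric locus through $C_0$. As $C_0$ moves in $\cF$, we can move $C'$ with it keeping all its nodes, since these impose independent conditions. The resulting curves lie in $V$ and so are not good. Thus $\cF$ is irregular and $V\subset V_\cF$. So $\cb=\sigma$ if either is at most $2100\eta$.

Next let $\Gamma$ be integral with $2\Gamma$ small, lying in a component $\cH$ of the Hilbert scheme. Then $\dim\cH\ge\chi(\O_\Gamma(\Gamma))$. The curves $2\Gamma_t+C'$ with $\Gamma_t\in\cH$ have codimension
\begin{equation}\label{nr}
\chi(L|_{2\Gamma})-\dim\cH\ \le\ 2L.\Gamma-\tfrac12(5\Gamma^2+K.\Gamma),
\end{equation}
with equality if $H^1(\O_\Gamma(\Gamma))=0$. So $\cn\le\nu$, and taking $\|\Gamma\|=1$ shows that $\cn\le2012\eta$.

Let $2\Gamma+C'$, with $\Gamma$ integral, be general in a nonreduced component of codimension $\cn$. By generic smoothness, the tangent space to this component consists of sections vanishing on $\Gamma$. So $\Gamma$ imposes at most $2012\eta$ conditions on $L$.

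Suppose $\Gamma$ is not small, and apply Lemma \ref{reider} to many very general points of $\Gamma$. We get a small $D$ through at least $984\eta\|D\|$ of them. But $D$ does not contain $\Gamma$, so it passes through at most $h^0(\O_D(D))\le15\eta\|D\|$ very general points of $\Gamma$. So $\Gamma$ is small after all. The left hand side of \eqref{nr} still computes the codimension, and is at least $(2000x-17x^2)\eta$, where $x=\|\Gamma\|$. Hence $x<3/2$, so $2\Gamma$ is small and the general $C'$ is smooth and transverse to $\Gamma$.

If $\cn>\sigma$ we have $\cb=\sigma<\cn\le\nu$ and are done. Suppose $\cn\le\sigma$. Then $\Gamma$, which is general in $\cH$, is regular, since otherwise $\sigma\le\chi(L|_\Gamma)-\dim\cH<\cn$. By Serre duality both $\O_\Gamma(\Gamma)$ and its twist by the ideal of the nodes have vanishing $H^1$. So any nodes could be smoothed within $\cH$. Therefore $\Gamma$ is smooth, equality holds in \eqref{nr}, and $\cn=\nu$.
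\end{proof}

\section{Double curves}\label{double}
We compute first in a model. Fix a smooth projective curve $\Gamma$ of genus $g$, and a line bundle $N$ of degree $e$ with $H^1(N)=0$. Let $G$ be a line bundle with $H^1(GN^2)=0$, and $f$ a section of $G$ with $n$ zeros, all simple. Choose a complement $U_1$ to $fH^0(N)$ in $H^0(GN)$, and put $U_2=H^0(GN^2)$. Evaluation at the zeros of $f$ identifies $U_1$ with $\C^n$. So $U=U_1\oplus U_2$ has dimension
$$\delta=2n+2e+1-g.$$
On the total space $X$ of $N$, with fibre coordinate $v$, consider the curves
\begin{equation}\label{model}
fv^2+av+b=0,\qquad(a,b)\in U.
\end{equation}
Their singular loci are proper over $U$. (Use the equation where $f\ne0$, and its derivative along $\Gamma$ near the zeros of $f$.)

Call $N$ \emph{resonant} if $H^0(N)=0$ but $N^2$ has a nonzero section all of whose zeros have even order. Resonant bundles have degree $g-1$ and lie in finitely many translates of the theta divisor. There are none if $g=0$. Define
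\begin{equation}\label{m}
m(n)=\begin{cases}2^{2e+1-g}\,9^n&\text{if }H^0(N)\ne0,\\ 2^{g-1}(9^n-2^g)&\text{if }H^0(N)=0.\end{cases}
\end{equation}

\begin{lem}\label{modellem}
Away from $0\in U$ the curves \eqref{model} are reduced of cogenus $\le\delta$. If $N$ is resonant, $U^{\ge\delta}$ is the cone $Q$ of pairs $(0,fb')$, where $b'\in H^0(N^2)$ has only even zeros. Otherwise $U^{\ge\delta}=\{0\}$, and its contribution is $-m(n)$.
\end{lem}

\begin{proof}
The discriminant $\Delta=a^2-4fb$ identifies $U$ with the cover of $H^0(G^2N^2)$ obtained by taking a square root of $\Delta(p)$ at each zero $p$ of $f$. In particular $\Delta\ne0$ away from the origin, and there the curve is reduced.

Let $J$ be the set of zeros of $f$ at which both $a$ and $b$ vanish. The curve consists of the fibres over $J$ and a residual curve meeting each of them twice. The residual curve has discriminant $\Delta_J\in H^0(G^2N^2(-2J))$, obtained by removing $2J$ from the divisor of $\Delta$. Over the other zeros of $f$ it is smooth, and $\Delta_J$ vanishes at most simply. Elsewhere it is the double cover branched along $\Delta_J$. So the cogenus is
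\begin{equation}\label{cog}
2|J|+\sum_{p\in\Gamma}\big\lfloor\tfrac12\operatorname{ord}_p\Delta_J\big\rfloor\ \le\ |J|+n+e\ \le\ \delta-h^0(N).
\end{equation}
This gives the description of $U^{\ge\delta}$.

Let $\C^*$ scale $v,a,b$ with weights $1,1,2$, and let $w$ be the equivariant parameter. For any $k$, the localised Euler class of Section \ref{local} pushes forward to a class $I_kw^k\in A^k_{\C^*}(U)=\Z w^k$. We may compute it by restricting to $0\in U$ and localising \cite{EG} on $X^{[3k]}$, whose fixed locus is compact. The result is the integral over that locus of $c_{3k}\big((GN^2)^{[3k]}\big)$ against a class determined by $W_k$, which does not involve $G$. By Grothendieck--Riemann--Roch, $I_k$ is therefore \emph{polynomial in $n$} as we twist $G$ by multiples of a point. So it is enough to find $I_k$ for $n\gg k$.

In that case \eqref{cog} shows that $U^{\ge k}$ has codimension $k$, with the following pieces of that codimension. Choose a set $J$ of $j\le k/2$ zeros of $f$, require $a$ and $b$ to vanish on $J$, and require $\Delta_J$ to have $i=k-2j$ double zeros. The first condition defines a linear subspace of class $(2w^2)^j$.

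On this subspace $\Delta_J$ is a finite flat map to a vector space of weight $2$, ramified only where $\Delta_J$ vanishes at a zero of $f$. The second condition is the pullback of a cone of codimension $i$, and this pullback is generically reduced. By de Jonqui\`eres' formula \cite[VIII.5]{ACGH}, in a complete linear system of degree $D\gg i$ the divisors with $i$ double points form a locus of degree $[z^i](1+4z)^g(1+2z)^{D-i-g}$. Here $D-i=2n+2e-k$.

The general curve in each piece is $k$-nodal. Its nodes impose independent conditions on the functions $av+b$, so each piece has multiplicity $1$. Summing over $J$ gives
\begin{align*}
I_k&=\sum_j\binom nj2^j\,2^{k-2j}\,[z^{k-2j}](1+4z)^g(1+2z)^{2n+2e-k-g}\\
&=2^k\,[z^k]\big(1+\tfrac12z^2\big)^n(1+4z)^g(1+2z)^{2n+2e-k-g}.
\end{align*}
This is polynomial in $n$, so it holds for the original $G$ too. Take $k=\delta$. The origin has class $w^n(2w)^{\delta-n}$, so in the nonresonant case its contribution is
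$$2^{n-\delta}I_\delta=[z^\delta]\frac{P(z)}{1+2z},\qquad P(z)=(2+z^2)^n(1+4z)^g.$$
Now $\delta=\deg P-1+2h^0(N)$. If $h^0(N)>0$, the coefficient is $(-2)^\delta P(-\frac12)=-2^{2e+1-g}9^n$. If $h^0(N)=0$ we must remove the effect of the leading term of $P$ from this, which adds $4^g/2$.
\end{proof}

Return to $S$ and suppose $\nu\le\sigma$. Let $2\Gamma+C'$ be general in a nonreduced component $V$ of codimension $\tau$, as in Proposition \ref{codim}. Put $N=\O_\Gamma(\Gamma)$, and call $\Gamma$ resonant if $N$ is. Let $f$ be the restriction to $\Gamma$ of the equation of $C'$, so that $n=\Gamma.(L-2\Gamma)$ and $\delta=\tau$. By Lemma \ref{est},
\begin{equation}\label{nbig}
n\ge988\eta\quad\text{and}\quad n>2g,
\end{equation}
so $m(n)>0$.

\begin{prop}\label{mu}
If $\Gamma$ is not resonant then $\mu(V)=-m(n)$.
\end{prop}

\begin{proof}
Let $s$ be the equation of $2\Gamma+C'$. The affine tangent space to $V$ at $s$ consists of the sections of $L-\Gamma$ whose restriction to $\Gamma$ lies in $fH^0(N)$. So by Lemma \ref{est}(c), a transverse slice has the form $s+(U_1\oplus U_2)$. Here $U_1\subset H^0(L-\Gamma)$ and $U_2\subset H^0(L)$ restrict isomorphically to spaces $U_1,U_2$ as in the model.

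Degenerate $S$ to the normal bundle $X$ of $\Gamma$. In local coordinates with $\Gamma=\{y=0\}$ this is the substitution $y=tv$. The equation
\begin{equation}\label{degen}
h_{t,u}=t^{-2}(s+tu_1+t^2u_2),\qquad u=(u_1,u_2)\in U_1\oplus U_2,
\end{equation}
extends over $t=0$, where it becomes \eqref{model}.

The singular points do not escape to infinity. For $|t|\le1$ and $u$ small, they lie near $\Gamma$. There the curve is $y^2s'+tya+t^2b=0$, where $s'$ is either a unit or a coordinate $x$. The equation in the first case, and its $x$-derivative in the second, force $|y|\le|t|$ at any singular point.

So over a small ball $\BB\subset U$, the only curve that is nonreduced or of cogenus $\ge\tau$ is the one at $u=0$. For $t=0$ this is Lemma \ref{modellem}. For $0<t\le1$ it holds because the slice meets $|L|^{\ge\tau}$ in an isolated point. The contributions at $t=0$ and $t=1$ are therefore equal.
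\end{proof}

\section{The borderline cases}\label{border}
Two things could still upset the sign of $T_\tau-N_\tau$: we might have $\sigma=\nu$, or $\Gamma$ might be resonant. To control them, take $L=dH$ with $H$ ample. The small divisors are then independent of $d$. They form a bounded family, so there are finitely many irregular families $\cF$, and finitely many resonant $\Gamma$.

\begin{prop}\label{bounds}
For $d\gg0$ the following hold.
\begin{itemize}
\item[(a)] If $V_\cF$ has codimension $\tau$, then $\mu(V_\cF)\deg V_\cF$ is bounded by a polynomial in $d$.
\item[(b)] If $V$ is a nonreduced component of codimension $\tau$ with $\Gamma$ resonant, then $\mu(V)\le-m(n)+\kappa$, with $\kappa$ independent of $d$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $\cF$ or $\Gamma$. We may assume that it satisfies the hypothesis for infinitely many $d$. Fix a sufficiently big one, $d_0$, and put $L_0=d_0H$ and $\tau_0=\tau(L_0)$. For $d\gg d_0$ let $R=\{r=0\}$ be a general member of $|L-L_0|$. In both parts we specialise $C'$ to $C''+R$, and compare $L$ with $L_0$.

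(a) The degree of $V_\cF$ is at most the integral over $\overline\cF$ of $c_{\dim\cF}$ of the bundle with fibres $H^0(L|_D)$. This is polynomial in $d$.

Let $C=D+C'$ be general in $V_\cF$. The number
$$q=\delta(C)-\tau=\delta(D)-\chi(\O_D(D))+\dim\cF$$
does not depend on $d$. Near $C$, the cycle $\Sigma_\tau$ is a sum of cycles $\Sigma_I$ indexed by subsets $I\subset D\cap C'$ with $|I|\le q$. On $\Sigma_I$ the nodes of $(D\cap C')\setminus I$ persist, and the singularities of $D$ retain cogenus at least $\delta(D)-q+|I|$. Correspondingly $\mu(V_\cF)=\sum\mu_I$ with $\mu_I\ge0$. The number of terms is polynomially bounded, so it suffices to bound each $\mu_I$.

Fix a general $D$, and the number of points of $I$ on each of its components. We may assume that $L_0-D$ and $L-D$ are $q$-very ample. Then the pairs $(C',I)$ with $C'$ transverse to $D$ form an irreducible variety, on which $\mu_I$ is generically constant. It contains a pair $(C''+R,I)$ with $D+C''$ general in $V_\cF(L_0)$ and $I\subset C''$.

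Let $s+U$ be a transverse slice at $D+C''$ in $|L_0|$. Choose $U'\subset H^0(L)$ restricting isomorphically to $H^0(L|_{D\cap R})$. The family $r(s+u)+u'$ has dimension $\tau$, and we consider only its singularities near $D$. The critical values at the nodes $D\cap R$ vanish on $u'=0$ and have invertible derivative in $u'$. So this family meets $\Sigma_I$ in an isolated point, with the same multiplicity as $s+U$ has for $L_0$. That is at most $\mu(V_\cF(L_0))$.

Now move the family to a transverse slice through a nearby general point of $V_\cF$. The intersection number with $\Sigma_I$ is conserved, and all its terms are positive. Hence $\mu_I\le\mu(V_\cF(L_0))$.

(b) Form the family $h_{t,u}$ of \eqref{degen} for a general $2\Gamma+C''\in|L_0|$ and $t\in[0,1]$. Choose a path $N_t$, $t\in[-1,0]$, with $N_0=N$, such that $N_t$ is nonresonant and has no sections for $t<0$. Continue the family to $t<0$ by the models for $N_t$, reparametrising $t$ to make it smooth at $0$.

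Over the real $2\tau_0$-manifold $[-1,1]\times\partial\BB$ all the curves are reduced. They have cogenus $<\tau_0$ except over the compact set $Q_0=\{0\}\times(Q\cap\partial\BB)$, where the cogenus is $\tau_0$. Let $\kappa$ be the contribution of $Q_0$. We orient the base so that, by Stokes' theorem, $\kappa$ is the change in the contribution of $\BB$ as $t$ increases through $0$.

Choose $U_1'\subset H^0(L-\Gamma)$ and $U_2'\subset H^0(L)$ restricting isomorphically to the sections over $R\cap\Gamma$. Their sum $U'$ has dimension $\rho=2R.\Gamma=\tau-\tau_0$. Rescaling $U'$ as in \eqref{degen}, we get a family $rh_{t,u}+u'$, with $u'$ in a small ball $\BB'$. For $t>0$ it is a slice transverse to $V$ at $2\Gamma+C''+R$, and again we consider only its singularities near $\Gamma$. For $t=0$ it is the model with $fr$ in place of $f$, and we continue it to $t<0$ by the corresponding models for $N_t$.

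We claim that for $t_0$ small, the curves of cogenus $\ge\tau$ over $[-t_0,t_0]\times\partial(\BB\times\BB')$ are those over $Q_0\times\{0\}$, and that they contribute $\kappa$. By Lemma \ref{modellem} and semicontinuity, it suffices to work near $Q_0\times\{0\}$, where the cogenus is exactly $\tau$.

So let $h$ be close to the equation of a curve over $Q_0$, let $u'$ be small, and suppose $rh+u'=0$ has cogenus $\tau$. Near a point of $R\cap\{h=0\}$ use coordinates $(r,v)$. By (D3) the curve has a branch $r=\xi(v)$ close to $R$, defined on a fixed disc. Thus
$$\xi\,h(\xi,v)+u'(\xi,v)=0.$$
On the boundary of the disc $h$ is bounded away from zero, so $\xi=O(|u'|)$ by the maximum principle. Hence $u'(0,v)+h(0,v)\xi(v)=O(|u'|^2)$. So the restriction of $u'$ to the length $\rho$ scheme $R\cap\{h=0\}$ is $O(|u'|^2)$. But $U'$ restricts isomorphically to this scheme. Therefore $u'=0$, and $h$ has cogenus $\tau_0$. This proves the first half of the claim.

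For the second half, perturb $h_{t,u}$ near $Q_0$. We use polynomials defined near the singular points of $rh$, as in Proposition \ref{contrib}, multiplied by cutoff functions on the base. By Sard's theorem, after a general small perturbation there are finitely many curves of cogenus $\tau_0$. They are nodal, transverse to $R$, and nondegenerate zeros of their critical value maps. Their signs add up to $\kappa$.

By the previous paragraph, their unions with $R$ are the only curves of cogenus $\tau$ in the perturbed family $rh+u'$. The critical values at the $\rho$ new nodes vanish on $u'=0$, and have invertible complex linear derivative in $u'$. So the signs are unchanged, and the claim follows.

At $t=-t_0$ the region $\BB\times\BB'$ contributes $-m(n)$, by Lemma \ref{modellem}. So at $t=t_0$ it contributes $-m(n)+\kappa$. Move this slice to a general nearby one. Since $\Gamma$ is rigid, the only nonreduced curve in the region is then a general point of $V$. Every other contribution comes from an isolated reduced curve, so is nonnegative. Thus $\mu(V)\le-m(n)+\kappa$.
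\end{proof}

\section{The threshold}

\begin{thm}\label{main}
Let $L$ be a large line bundle on a smooth projective surface, and define $\sigma,\nu,\tau$ by \eqref{tau}.
\begin{itemize}
\item[(i)] $N_\delta(L)=T_\delta(L)$ for all $\delta<\tau$.
\item[(ii)] If $\sigma<\nu$ then $N_\tau(L)<T_\tau(L)$.
\item[(iii)] If $\nu<\sigma$ and no curve $\Gamma$ attaining the minimum $\nu$ is resonant, then
$$N_\tau(L)-T_\tau(L)=\sum_Vm(n)\deg V>0.$$
The sum is over the components $V=\overline{\{2\Gamma+C'\}}$ of the nonreduced locus of codimension $\tau$, with $n=\Gamma.(L-2\Gamma)$ and $m$ as in \eqref{m}.
\item[(iv)] If $L=dH$ with $H$ ample and $d\gg0$, then in every case $\tau$ is the least $\delta$ for which $N_\delta(L)\ne T_\delta(L)$.
\end{itemize}
\end{thm}

\begin{proof}
Parts (i) and (ii) follow from Theorem \ref{any} and Proposition \ref{codim}. In (iii) there are no bad components of codimension $\tau$, so the result follows from \eqref{sum} and Proposition \ref{mu}.

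For (iv) we may assume $\nu\le\sigma$. Good components cancel from $T_\tau-N_\tau$. By Propositions \ref{codim}(a) and \ref{bounds}(a), the bad ones add at most a polynomial in $d$. There is at least one nonreduced component. By Propositions \ref{mu} and \ref{bounds}(b), each has $\mu(V)\le-\frac12\,9^n+O(1)$, and by \eqref{nbig} the integer $n$ grows linearly with $d$. So $T_\tau<N_\tau$ for $d\gg0$.
\end{proof}

We finish with three examples.

$\bullet$ Let $S$ be the blow up of any surface at a point, with exceptional curve $E$. Let $L=dH-aE$, with $H$ pulled back from an ample class, $a\ge2000$ and $d\gg a$. The only reduced small curve is $E$, which is regular. So $\tau=2a+3$ and
$$N_\tau-T_\tau=\tfrac12\big(9^{a+2}-1\big).$$
As $L.E=a$, the bundle $L$ is not $(a+1)$-very ample. So the range of \cite{KST} is more than doubled.

$\bullet$ If $|K|$ is nonempty and has no fixed component, then no curve is regular, so $\sigma<\nu$. The formula holds until a general $\PP^\delta$ acquires a curve with a small component, and then fails. For a very general surface of degree $k\ge4$ in $\PP^3$, and $L=\O(d)$ with $d\ge1000(k-3)$, plane sections give
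$$\tau=kd-\tfrac12k(k-3)-3.$$
Restricting to a plane section shows that $L$ can be $\delta$-very ample only for $\delta\le kd-k(k-3)-2$. This bound equals $\tau-1$ for quartics, and is smaller for every $k\ge5$.

$\bullet$ Part (iv) does not extend to all large $L$. Blow up $\PP^2$ at $p$ points, giving $(-1)$-curves $E_i$, and at $p'$ further pairs of infinitely near points, giving $(-2)$-curves $D_j$ and $(-1)$-curves $E_j'$. Fix $a\ge2000$, and take $L$ of very high degree with $L.E_i=a$, $L.D_j=2a+2$ and $L.E_j'=4a$. The reduced small curves are the $D_j$ and sums of at most three $E_i$, so $\sigma=\nu=2a+3$. A general curve containing $D_j$ has $2a+4$ nodes, any $2a+3$ of which impose independent conditions, so it contributes $2a+4$. Therefore
$$T_\tau-N_\tau=p'(2a+4)-\tfrac12\,p\,\big(9^{a+2}-1\big),$$
which vanishes for suitable $p,p'>0$.

The bound on $d$ in (iv) is not effective, and we make no claim about $\delta>\tau$. As a check on \eqref{m}, the known node polynomials of $\PP^2$ \cite{KP} give $T_3(\O(2))=-4\cdot8$ and $T_5(\O(3))=-24\cdot72$. Here $4$ and $24$ are the degrees of the loci of nonreduced conics and cubics, while $8$ and $72$ are $m(0)$ and $m(1)$ for a line.

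\end{document}
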